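# A short proof of global existence for compressible nematic liquid crystal flow with director in a hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Lin, B. Lai and C. Wang proved that the simplified compressible Ericksen–Leslie system has global finite energy weak solutions in three dimensions when the initial director lies in a closed hemisphere. We give a short, self-contained proof of their theorem. The blow-up analysis on which their proof rests is replaced by an $H^2$ estimate obtained by integration by parts. The approximate solutions are built without artificial density diffusion or artificial pressure.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Let $a>0$, $\gamma>3/2$, $\mu>0$ and $\tilde\mu=\mu+\lambda\ge0$. Put
$$p(\rho)=a\rho^\gamma,\quad \tau(d)=\Delta d+|\nabla d|^2d,\quad \Sigma(d)=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\mathbb I,\quad F(d)=-\operatorname{div}\Sigma(d),$$
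where $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The system for the density $\rho\ge0$, the velocity $u$ and the director $d\in\mathbb S^2$ is
$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)&=\mu\Delta u+\tilde\mu\nabla\operatorname{div}u+F(d),\\
\partial_td+u\cdot\nabla d&=\tau(d).
\end{aligned}\tag{1.1}
$$
Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. With the convention $0/0=0$, let
$$\mathcal E(\rho,m)=\int_\Omega\frac{|m|^2}{2\rho}+\frac{p(\rho)}{\gamma-1},\qquad \mathcal V(u)=\mu\|\nabla u\|^2+\tilde\mu\|\operatorname{div}u\|^2 .$$

**Theorem 1** (Lin–Lai–Wang [LLW, Theorem 1.1]). *Let $0\le\rho_0\in L^\gamma(\Omega)$ and $m_0\in L^{2\gamma/(\gamma+1)}(\Omega)$, with $m_0=0$ on $\{\rho_0=0\}$ and $|m_0|^2/\rho_0\in L^1(\Omega)$. Let $d_0\in H^1(\Omega;\mathbb S^2)$ with $d_0^3\ge0$. Then there is a triple $(\rho,u,d)$ with the following properties.*

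*(a) $0\le\rho\in L^\infty(0,\infty;L^\gamma)$, $u\in L^2(0,\infty;H^1_0)$, $d\in L^\infty(0,\infty;H^1(\Omega;\mathbb S^2))$, and $d^3\ge0$.*

*(b) System (1.1) holds in $\mathcal D'(\Omega\times(0,\infty))$. The functions $\rho,\rho u,d$ are weakly continuous in time, with initial values $\rho_0,m_0,d_0$, and $d(t)-d_0\in H_0^1$.*

*(c) With $\rho,u$ extended by zero, the continuity equation and its renormalized form*
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=0\tag{1.2}$$
*hold in $\mathcal D'(\mathbb R^3\times(0,\infty))$, for $b\in C^1((0,\infty))\cap C([0,\infty))$ constant for large arguments.*

*(d) For a.e. $t>0$,*
$$\mathcal E(\rho,\rho u)(t)+\tfrac12\|\nabla d(t)\|^2+\int_0^t\big(\mathcal V(u)+\|\tau(d)\|^2\big)\le \mathcal E(\rho_0,m_0)+\tfrac12\|\nabla d_0\|^2=:E_0 .$$

*(e) For $X\in C_c^1(\Omega;\mathbb R^3)$ and $\eta\in C^1_c((0,\infty))$,*
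$$\int_0^\infty\eta\int_\Omega\Big(\Sigma(d):\nabla X+\langle\partial_td+u\cdot\nabla d,\,X\cdot\nabla d\rangle\Big)=0 .$$

In (1.2), $\rho b'(\rho)$ means $0$ where $\rho=0$. We prove (1.2) whenever its last term is locally integrable, which is needed for the equation to have a meaning. This is automatic if $sb'(s)$ is bounded.

### Previous work

For the fluid alone, existence is due to Lions [L] and, for all $\gamma>3/2$, to Feireisl, Novotný and Petzeltová [F, FNP]. Wang–Yu [WY] and Liu–Qing [LQ] treated the Ginzburg–Landau relaxation of (1.1). Jiang–Jiang–Wang [JJW1, JJW2] treated two dimensions under angle or smallness conditions. In three dimensions they obtained solutions with $|d|\le1$ for directors near a pole. Lei–Li–Zhang [LLZ] proved coercivity of $\|\tau(d)\|$ under the strict condition $d^3\ge\delta>0$, by concentration compactness.

The only proof of Theorem 1 that we know is that of [LLW]. It starts from the three-level approximation scheme of [WY], and then repeats the Lions–Feireisl argument in the Ginzburg–Landau limit. The main difficulty is the strong convergence of $\nabla d$. This is taken from the compactness theorems of F. Lin and C. Wang [LW], whose proofs use an almost monotonicity formula, small-energy regularity, Hardy–BMO duality, and a blow-up analysis of defect measures. Recent work such as [BN] still relies on that compactness theory.

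### What is new

The theorem is that of [LLW]. Our contribution is the proof.

1. **An elementary estimate replaces [LW].** For $H^2_{\rm loc}$ maps of bounded energy into the closed hemisphere we show (Proposition 2) that
$$\|\nabla^2d\|_{L^2(K)}\le C(1+\|\tau(d)\|)^3\qquad(K\subset\Omega\text{ compact}).$$
An $H^2_{\rm loc}$ bound, valid also for larger caps, is obtained in [LW] by blow-up. Here it follows from two integrations by parts and the inequality $(7z-2)^2\ge0$.
2. **A direct construction replaces [WY].** We solve for the fluid and the director alternately on short time intervals. The fluid step is a single Galerkin limit, and it needs no strong convergence of the density.
3. **The Lions–Feireisl argument is used only once**, in a shortened form. It needs no Bogovskiĭ operator and no separate proof that the weak limit is renormalized.

Several ingredients are borrowed. Combining Bochner's formula with a stability inequality goes back, for harmonic maps, to Schoen and Uhlenbeck [SU]. Deriving such an inequality from a positive supersolution is the classical device of Jacobi and Picone. The maximum principle in Lemma 5 is as in [LW], and the cross product argument there is Chen's [C]. Bounding $\operatorname{div}u$ through a nonlinear bulk viscosity is an idea of Feireisl, Liao and Málek [FLM]. Section 6 uses Lions's effective flux and concave powers of the density [L], and Feireisl's bound on oscillations [F].

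### Tools and conventions

Call $b$ *admissible* if $b\in C^1([0,\infty))$, $b(0)=0$, and $b$ is constant for large arguments. On $\mathbb R^3$ let $\mathcal A=\nabla\Delta^{-1}$ and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. Besides textbook analysis, we use three general facts.

**(T1) Renormalization** (a consequence of the commutator lemma of [DL]). Let $I$ be an open interval, $u\in L^2(I;H^1(\mathbb R^3))$, $0\le y\in L^2_{\rm loc}$ and $r\in L^1_{\rm loc}$. If $\partial_ty+\operatorname{div}(yu)=r$ in $\mathbb R^3\times I$, then for admissible $b$,
$$\partial_tb(y)+\operatorname{div}(b(y)u)=(b(y)-yb'(y))\operatorname{div}u+b'(y)r .$$

**(T2) Div–curl lemma** [FNP, Lemma 3.4]. Let $v_n\rightharpoonup v$ in $L^{r}(\mathbb R^3)$ and $w_n\rightharpoonup w$ in $L^{q}(\mathbb R^3)$, with $1/r+1/q=1/s<1$. Then
$$v_n\mathcal R_{ij}w_n-w_n\mathcal R_{ij}v_n\rightharpoonup v\mathcal R_{ij}w-w\mathcal R_{ij}v\quad\text{in }L^s(\mathbb R^3).$$

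**(T3) Young measures** [B]. Let $\rho_n\ge0$ be bounded in $L^1(Q)$, where $Q$ is a bounded open set. Along a subsequence there are probability measures $\pi_{x,t}$ on $[0,\infty)$ with the following property. For continuous $b$, we have $b(\rho_n)\rightharpoonup\bar b:=\int b\,d\pi$ in $L^1$ of any set on which $b(\rho_n)$ is uniformly integrable. If $\pi$ is a.e. a Dirac mass, then $\rho_n$ converges in measure.

Densities and velocities are extended by zero outside $\Omega$, and to $t<0$ by $(\rho(0),0)$. A weakly continuous solution of the continuity equation in $\mathbb R^3\times(0,T)$ then solves it in $\mathbb R^3\times(-\infty,T)$. Thus (T1) also takes care of initial values.

We say that $f_n\to f$ *slicewise in $L^r$* if $f_n$ is bounded in $L^\infty(0,T;L^r)$ and $f_n(t)\rightharpoonup f(t)$ for a.e. $t$. For $r>6/5$ the embedding $L^r\subset H^{-1}$ is compact, so then $f_n\to f$ in $L^2(0,T;H^{-1})$. Hence
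$$\iint f_nw_n\to\iint fw\quad\text{whenever }w_n\rightharpoonup w\text{ in }L^2(0,T;H^1_0).\tag{1.3}$$

Finally, $\mathcal E$ is convex and weakly lower semicontinuous, since $|m|^2/2\rho=\sup_w(m\cdot w-\rho|w|^2/2)$.

## 2. The hemisphere estimate

Let $d\in H^2_{\rm loc}(\Omega;\mathbb R^3)$ satisfy
$$|d|\le1,\qquad\|\nabla d\|\le\Lambda,\qquad \Delta d+fd=\tau,\qquad f\in L^2_{\rm loc}(\Omega),\quad \tau\in L^2(\Omega).$$
Put $z=d^3$, $e=|\nabla d|^2$ and $G=\nabla d\odot\nabla d$. Given a compact $K\subset\Omega$, fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $K$, and let $\psi=\chi|\nabla d|\in H^1_0\subset L^6$. Constants in this section depend on $\chi$ and $\Lambda$.

The distributional identity $|\nabla^2d|^2-|\Delta d|^2=\Delta e-\partial_i\partial_jG_{ij}$ gives
$$\int\chi^2|\nabla^2d|^2\le\int\chi^2|\Delta d|^2+C.\tag{2.1}$$

Next let $\alpha$ be $C^1$ on a closed interval containing the range of $z$. Test $-\Delta z=fz-\tau^3$ with $\alpha(z)\psi^2$:
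$$\int(fz-\tau^3)\alpha\psi^2=\int\alpha'|\nabla z|^2\psi^2+2\alpha\psi\nabla z\cdot\nabla\psi\le\int(\alpha'+\alpha^2)|\nabla z|^2\psi^2+|\nabla\psi|^2 .$$
Therefore
$$\int\Big(fz\alpha-(\alpha'+\alpha^2)|\nabla z|^2\Big)\psi^2\le\|\nabla\psi\|^2+\|\alpha(z)\|_\infty\|\tau\|\,\|\psi\|_4^2 .\tag{2.2}$$
Also
$$\|\nabla\psi\|^2=\int\chi^2\big|\nabla|\nabla d|\big|^2-\int e\,\chi\Delta\chi\le\int\chi^2\big|\nabla|\nabla d|\big|^2+C.\tag{2.3}$$

**Proposition 2.** *If $d\in H^2_{\rm loc}(\Omega;\mathbb S^2)$, $d^3\ge0$, $\|\nabla d\|\le\Lambda$ and $\tau(d)\in L^2(\Omega)$, then*
$$\|\nabla^2d\|_{L^2(K)}\le C(1+\|\tau(d)\|)^3 .$$

*Proof.* Here $f=e$ and $\tau=\tau(d)$. The part of $\partial_i\partial_jd$ orthogonal to $d$ is $A_{ij}=\partial_i\partial_jd+G_{ij}d$, and $\frac12\partial_je=\partial_id\cdot A_{ij}$. Hence
$$|\nabla^2d|^2=|A|^2+|G|^2,\qquad|\Delta d|^2=|\tau|^2+e^2,\qquad\big|\nabla|\nabla d|\big|\le|A| .$$
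The vectors $\partial_id$ lie in the plane $d^\perp$, so $G$ has eigenvalues $\lambda_1\ge\lambda_2\ge0$ and $0$. Put $D=\lambda_1\lambda_2$ and $L=\int\chi^2|A|^2$. Since $e^2-|G|^2=2D$, inequality (2.1) says
$$L\le2\int\chi^2D+\|\tau\|^2+C.\tag{2.4}$$

The quadratic form $\xi\mapsto\sum_i(\partial_id\cdot\xi)^2$ on $d^\perp$ has eigenvalues $\lambda_1,\lambda_2$. Evaluating it at $\xi=(0,0,1)-zd$ gives $|\nabla z|^2\ge\lambda_2(1-z^2)$. As $e=\lambda_1+\lambda_2$, we have
$$e^2\ge4D,\qquad e|\nabla z|^2\ge(1-z^2)D .$$
Choose $\alpha(z)=3/(1+4z)$, so that $-(\alpha'+\alpha^2)=3/(1+4z)^2$. For $0\le z\le1$, the integrand on the left of (2.2) is at least $\chi^2D$ times
$$\frac{12z}{1+4z}+\frac{3(1-z^2)}{(1+4z)^2}=\frac{11}5+\frac{(7z-2)^2}{5(1+4z)^2}\ge\frac{11}5 .$$
By (2.2) and (2.3),
$$\frac{11}5\int\chi^2D\le L+3\|\tau\|\,\|\psi\|_4^2+C .$$
Since $11/5>2$, we can insert this in (2.4) and absorb $L$:
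$$L\le30\|\tau\|\,\|\psi\|_4^2+11\|\tau\|^2+C .$$
Sobolev's inequality and (2.3) give $\|\psi\|_4^2\le C\|\psi\|^{1/2}\|\nabla\psi\|^{3/2}\le C(1+L)^{3/4}$. By Young's inequality, $1+L\le C(1+\|\tau\|)^4$. Finally $|G|\le e$, so
$$\int_K|\nabla^2d|^2\le L+\|\psi\|_4^4\le C(1+\|\tau\|)^6.\qquad∎$$

**Corollary 3.** *Any two maps $d,d'$ as in Proposition 2 satisfy*
$$\|\nabla d-\nabla d'\|^2_{L^2(K)}\le C\|d-d'\|^{2/3}\big(1+\|\tau(d)\|^2+\|\tau(d')\|^2\big).$$

*Proof.* Let $w=d-d'$. By Proposition 2 on $\operatorname{supp}\chi$,
$$y:=\int\chi|\nabla w|^2=-\int w\cdot(\chi\Delta w+\nabla\chi\cdot\nabla w)\le C\|w\|\big(1+\|\tau(d)\|+\|\tau(d')\|\big)^3 .$$
Since $y\le4\Lambda^2$, we also have $y\le Cy^{2/3}$. ∎

To produce maps to which Proposition 2 applies, we need an easier variant for the Ginzburg–Landau equation. Its constant may depend on the distance to the equator.

**Lemma 4.** *In the setting of (2.1)–(2.3), suppose that $d^3\ge\delta>0$, $f=(1-|d|^2)/\varepsilon^2$ and $\varepsilon\|f\|\le\Lambda$. Then $\|\nabla^2d\|_{L^2(K)}\le C_\delta(1+\|\tau\|)$, with $C_\delta$ independent of $\varepsilon$.*

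*Proof.* Let $L=\int\chi^2|\nabla^2d|^2$. Since $-d\cdot\Delta d=e+\frac{\varepsilon^2}2\Delta f$,
$$|\Delta d|^2=\tau\cdot\Delta d-f\,d\cdot\Delta d\le\tau\cdot\Delta d+fe+\tfrac{\varepsilon^2}4\Delta(f^2).$$
So (2.1) gives
$$L\le\int f\psi^2+C\|\tau\|\sqrt L+C.$$
In (2.2) choose $\alpha(z)=1/(z-\delta/2)$. Then $\alpha'+\alpha^2=0$ and $z\alpha\ge(1-\delta/2)^{-1}$. As $f\ge0$,
$$\int f\psi^2\le(1-\delta/2)L+C_\delta\|\tau\|\,\|\psi\|_4^2+C .$$
Moreover,
$$\|\psi\|_4^4=-\int d\cdot\operatorname{div}(\chi^4e\nabla d)\le C\|\psi\|_4^2(1+\sqrt L).$$
Together these give $\frac\delta2L\le C_\delta\|\tau\|(1+\sqrt L)+C$, and the claim follows. ∎

## 3. Solving for the director and the fluid separately

For $d\in H^2_{\rm loc}(\Omega;\mathbb S^2)$, differentiation and $d\cdot\partial_id=0$ give
$$F(d)_i=-\tau(d)\cdot\partial_id .\tag{3.1}$$

**Lemma 5** (director step). *Let $d_*\in H^1(\Omega;\mathbb S^2)$ with $d_*^3\ge\delta>0$. Let $v\in L^2(0,h;L^\infty)$ vanish outside a compact subset of $\Omega$. Then $\partial_td+v\cdot\nabla d=\tau(d)$ has a solution*
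$$d\in L^\infty(0,h;H^1(\Omega;\mathbb S^2))\cap H^1(0,h;L^2)\cap L^2(0,h;H^2_{\rm loc})$$
*with $d(0)=d_*$. For every $t\in[0,h]$ it satisfies $d^3(t)\ge\delta$, $d(t)-d_*\in H_0^1$, and*
$$\tfrac12\|\nabla d(t)\|^2+\int_0^t\|\tau(d)\|^2\le\tfrac12\|\nabla d_*\|^2-\int_0^t\!\!\int F(d)\cdot v .\tag{3.2}$$

*Proof.* Consider
$$\partial_td_\varepsilon+v\cdot\nabla d_\varepsilon=\tau_\varepsilon:=\Delta d_\varepsilon+f_\varepsilon d_\varepsilon,\qquad f_\varepsilon=\varepsilon^{-2}(1-|d_\varepsilon|^2)_+,$$
with initial and boundary values $d_*$. Subtract the harmonic function with the same trace as $d_*$. We get a heat equation with zero boundary values, whose right side is a Lipschitz map $H_0^1\to L^2$ with Lipschitz constant in $L^2(0,h)$. Picard iteration solves it in $H^1(0,h;L^2)\cap L^2(0,h;H^2\cap H^1_0)$.

Let $w=(\xi\cdot d_\varepsilon-1)_+$ with $|\xi|=1$, or let $w=(\delta-d_\varepsilon^3)_+$. On $\{w>0\}$ we have $f_\varepsilon=0$ in the first case and $-d_\varepsilon^3\le w$ in the second. In both cases $w$ vanishes on the parabolic boundary, and
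$$\tfrac12\tfrac d{dt}\|w\|^2+\|\nabla w\|^2\le\|v\|_\infty\|\nabla w\|\,\|w\|+\varepsilon^{-2}\|w\|^2 .$$
Gronwall's inequality gives $w=0$. Thus $|d_\varepsilon|\le1$ and $d_\varepsilon^3\ge\delta$.

Multiplying the equation by $\tau_\varepsilon$ yields
$$\tfrac12\|\nabla d_\varepsilon(t)\|^2+\tfrac{\varepsilon^2}4\|f_\varepsilon(t)\|^2+\int_0^t\|\tau_\varepsilon\|^2=\tfrac12\|\nabla d_*\|^2+\int_0^t\!\!\int\tau_\varepsilon\cdot(v\cdot\nabla d_\varepsilon).\tag{3.3}$$
By Gronwall's inequality the left side is bounded independently of $\varepsilon$. Hence $\partial_td_\varepsilon$ is bounded in $L^2$, and by Lemma 4, $d_\varepsilon$ is bounded in $L^2(0,h;H^2_{\rm loc})$.

By Arzelà–Ascoli and interpolation, a subsequence converges to some $d$ in $C([0,h];L^2)$ and in $L^2(0,h;H^1_{\rm loc})$, and $|d|=1$. Dominated convergence in $t$ gives $v\cdot\nabla d_\varepsilon\to v\cdot\nabla d$ in $L^2$. So $\tau_\varepsilon\rightharpoonup\tilde\tau=\partial_td+v\cdot\nabla d$ in $L^2$.

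The relation $(\tau_\varepsilon-\Delta d_\varepsilon)\times d_\varepsilon=0$ passes to the limit, so $\tilde\tau-\Delta d$ is parallel to $d$. Since $\tilde\tau\cdot d=0$ and $\Delta d\cdot d=-|\nabla d|^2$, we get $\tilde\tau=\tau(d)$. Now (3.2) follows from (3.3), (3.1) and lower semicontinuity. ∎

The momentum equation will be solved only approximately. For a force $g$ and $\varphi\in C_c^\infty(\Omega\times\mathbb R;\mathbb R^3)$, define its residual by
$$\operatorname{Res}(\varphi;t)=\Big[\int m\cdot\varphi\Big]_0^t-\int_0^t\!\!\int\Big(m\cdot\partial_t\varphi+(m\otimes u-\mu\nabla u):\nabla\varphi+(p(\rho)-\tilde\mu\operatorname{div}u)\operatorname{div}\varphi+g\cdot\varphi\Big).$$
We will force $|\operatorname{div}u|\le2M$, at the cost of an error of order $1/M$. In a time $h\ll1/M$, the density can then develop only small oscillations.

**Lemma 6** (fluid step). *Let $M\ge1$, $0<h\le1/M$ and $g\in L^2(\Omega\times(0,h))$. Let $m_*\in L^2$, and let $\rho_*$ lie between two positive constants. Then there are $u\in L^2(0,h;H_0^1)$, functions $\rho(t),m(t)\in L^2$ defined for every $t\in[0,h]$, and a number $\ell\ge0$, with the following properties.*

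*(i) $(\rho,m)(0)=(\rho_*,m_*)$, and $m=\rho u$ a.e. The density is weakly continuous, lies between two positive constants in $\Omega$, and solves the continuity equation in $\mathbb R^3\times(0,h)$.*

*(ii) For every $t$,*
$$\mathcal E(\rho,m)(t)+\int_0^t\mathcal V(u)\le\mathcal E(\rho_*,m_*)+\int_0^t\!\!\int g\cdot u.$$
*For $t=h$, the number $\ell$ may be added to the left side.*

*(iii) For every $t$ and $\varphi$,*
$$|\operatorname{Res}(\varphi;t)|\le\big(\ell/M+C_\gamma Mh^2\,\mathcal E(\rho_*,m_*)\big)\sup|\operatorname{div}\varphi|.$$

*Proof. The penalty.* Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $C_c^\infty(\Omega;\mathbb R^3)$ whose union is dense in it for the $C^1$ norm. For $w\in V_N$ put
$$q_N(w)=\kappa_N\operatorname{sgn}(\operatorname{div}w)\,(|\operatorname{div}w|-M)_+ .$$
If the constant $\kappa_N$ is large enough, then
$$M|q_N(w)|\le q_N(w)\operatorname{div}w,\qquad\|\operatorname{div}w\|_\infty\le2M+\frac1N\int q_N(w)\operatorname{div}w .\tag{3.4}$$
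The first inequality is clear. For the second, suppose $s=\|\operatorname{div}w\|_\infty>2M$. All norms on $\operatorname{div}V_N$ are equivalent, so $|\operatorname{div}w|\ge3s/4$ on a ball whose radius depends only on $N$. On that ball, $q_N(w)\operatorname{div}w\ge\kappa_Ns/4$.

*The Galerkin system.* We look for $u(t)\in V_N$, with flow $X$ and density $\rho$ given by
$$\partial_tX=u\circ X,\qquad X(0)=\mathrm{id},\qquad\rho\circ X=\rho_*/\det\nabla X.$$
Such a $\rho$ solves the continuity equation. For all $\varphi\in V_N$ we require $\int\rho_*u(0)\cdot\varphi=\int m_*\cdot\varphi$ and
$$\int\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+\mu\nabla u:\nabla\varphi+\big(\tilde\mu\operatorname{div}u+q_N(u)-p(\rho)\big)\operatorname{div}\varphi=\int g\cdot\varphi .\tag{3.5}$$
Use the change of variables $\int\rho^jf=\int\rho_*^j(\det\nabla X)^{1-j}f\circ X$ for $j=1,\gamma$. The system becomes an ordinary differential equation for $(X,u)\in C^1(\bar\Omega)\times V_N$. It is locally Lipschitz near every state in which $X$ is an orientation-preserving diffeomorphism of $\bar\Omega$, because the form $\int\rho\,\varphi\cdot\varphi'$ is then positive definite. So it has a local solution $(\rho_N,u_N)$. Put $m_N=\rho_Nu_N$.

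The initial velocity is the projection of $m_*/\rho_*$ onto $V_N$ in $L^2(\rho_*dx)$. Taking $\varphi=u_N$ in (3.5) therefore gives
$$\mathcal E(\rho_N,m_N)(t)+\int_0^t\mathcal V(u_N)+\int_0^t\!\!\int q_N(u_N)\operatorname{div}u_N\le\mathcal E(\rho_*,m_*)+\int_0^t\!\!\int g\cdot u_N .\tag{3.6}$$
By the inequalities of Poincaré and Young, the left side is bounded independently of $t$ and $N$. For fixed $N$ this bounds $\int\|u_N\|_{C^2}\,dt$. Hence $X$ does not degenerate, $\rho_N$ stays bounded below, and $u_N$ stays bounded. So the solution exists on $[0,h]$.

*The limit.* By (3.4) and (3.6),
$$\int_0^h\big(\|\operatorname{div}u_N\|_\infty-2M\big)_+\,dt\le C/N .\tag{3.7}$$
Thus $|\log\det\nabla X|\le2Mh+C/N$. It follows that $\rho_N$ and $1/\rho_N$ are uniformly bounded, and that $m_N(t)$ is bounded in $L^2$.

For $\varphi\in C^1([0,h];V_N)$, equation (3.5) says that the residual of $(\rho_N,u_N,m_N)$ equals $-\int_0^t\!\int q_N(u_N)\operatorname{div}\varphi$. In particular, for fixed $\varphi\in V_j$, the functions $t\mapsto\int m_N\cdot\varphi$ with $N\ge j$ have uniformly bounded variation. By the theorems of Helly and Arzelà–Ascoli, along a subsequence
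$$m_N(t)\rightharpoonup m(t),\qquad\rho_N(t)\rightharpoonup\rho(t)\qquad\text{in }L^2\text{ for every }t,$$
and $\rho$ is weakly continuous. We may also assume that
$$u_N\rightharpoonup u\text{ in }L^2(0,h;H_0^1),\qquad p(\rho_N)\overset*\rightharpoonup P\text{ in }L^\infty,\qquad\int_0^h\!\!\int q_N(u_N)\operatorname{div}u_N\to\ell.$$
By (1.3), $m=\rho u$ and $m_N\otimes u_N\rightharpoonup m\otimes u$. Properties (i) and (ii) follow. By (3.4) and the density of $\bigcup V_j$,
$$|\operatorname{Res}(\varphi;t)|\le\Big(\frac\ell M+\int_0^h\!\!\int|P-p(\rho)|\Big)\sup|\operatorname{div}\varphi| .$$

By convexity, $P\ge p(\rho)$. Let $c=2(\gamma-1)Mh$. The bound on $\det\nabla X$ gives $\int P(t)\le e^{c}\int p(\rho_*)$ for a.e. $t$. On the other hand, $|\operatorname{div}u|\le2M$ by (3.7). Since $\rho$ is bounded, (T1) gives
$$\frac d{dt}\int p(\rho)=-(\gamma-1)\int p(\rho)\operatorname{div}u.$$
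Hence $\int p(\rho(t))\ge e^{-c}\int p(\rho_*)$ for a.e. $t$. Therefore $\int_0^h\!\int|P-p(\rho)|\le2h\sinh(c)\int p(\rho_*)$, which proves (iii). ∎

## 4. Approximate solutions

For $n\ge1$ define
$$\rho_{0,n}=\min\{n,\max\{\rho_0,1/n\}\},\qquad m_{0,n}=\sqrt{\rho_{0,n}}\,\frac{m_0}{\sqrt{\rho_0}},\qquad d_{0,n}=\frac{d_0+(0,0,1/n)}{|d_0+(0,0,1/n)|}.$$
The last denominator lies in $[1,2]$, so $d^3_{0,n}\ge1/(2n)$. These data converge to $(\rho_0,m_0,d_0)$ in $L^\gamma\times L^{2\gamma/(\gamma+1)}\times H^1$. Their total energies $E_{0,n}$ converge to $E_0$.

Let $\omega_n$ be an even mollifier of radius $1/n$. Let $\chi_n\in C_c^\infty(\Omega;[0,1])$ equal $1$ at distance more than $1/n$ from $\partial\Omega$. Define the mutually adjoint operators
$$J_nu=\chi_n(\omega_n*u),\qquad J_n^*F=\omega_n*(\chi_nF).$$
They are contractions on every $L^r(\Omega)$. For matrix fields $\Sigma$,
$$\|J_n^*\operatorname{div}\Sigma\|_\infty\le C_n\|\Sigma\|_{L^1(\operatorname{supp}\chi_n)} .\tag{4.1}$$

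Fix $n$, and take $h\le n^{-3}$ with $n/h$ an integer. Starting from the data above, do the following on each successive interval $[kh,(k+1)h]\subset[0,n]$.

1. Apply Lemma 6 with $M=n$ and the already known force $g(t)=J_n^*F(d(t-h))$. On the first interval take $g=0$.
2. Apply Lemma 5 with $v=J_nu$ and $\delta=1/(2n)$.

The final values on one interval are permitted data for the next. Adding the energy inequalities gives, for all $t\le n$,
$$\mathcal E(\rho,m)(t)+\tfrac12\|\nabla d(t)\|^2+\int_0^t\big(\mathcal V(u)+\|\tau(d)\|^2\big)+\sum_{(k+1)h\le t}\ell_k\le E_{0,n}+W(t),\tag{4.2}$$
where
$$W(t)=\int_0^t\!\!\int\big(g-J_n^*F(d)\big)\cdot u .$$

We show that $W$ is small when $h$ is small. Suppose $|W|\le1$ on $[0,t_0]$. Below, $C_n$ is independent of $h$ and $t_0$. By (4.2), $\partial_td=\tau(d)-J_nu\cdot\nabla d$ has norm at most $C_n$ in $L^2(\Omega\times(0,t_0))$. So $\|d(t)-d(t-h)\|\le C_n\sqrt h$ for $h\le t\le t_0$. By (4.1), (4.2) and Corollary 3,
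$$\int_0^{t_0}\|g-J_n^*F(d)\|^2\le C_nh+C_n\int_h^{\max\{h,t_0\}}\|\nabla d(t)-\nabla d(t-h)\|^2_{L^2(\operatorname{supp}\chi_n)}\,dt\le C_nh^{1/3}.$$
Hence $|W|\le C_nh^{1/6}$ on $[0,t_0]$. Choose $h$ so small that both of these bounds are less than $1/n$. Since $W$ is continuous and $W(0)=0$, the bounds then hold with $t_0=n$.

Denote the resulting functions by $\rho_n,u_n,m_n,d_n,g_n$. On $[0,n]$ they satisfy the continuity equation, inequality (4.2) with $|W|\le1/n$, and
$$\partial_td_n+J_nu_n\cdot\nabla d_n=\tau(d_n),\qquad\int_0^n\|g_n-J_n^*F(d_n)\|^2\le\frac1n .\tag{4.3}$$
The residuals of the $n/h$ intervals add. So Lemma 6(iii) and (4.2) give
$$|\operatorname{Res}_n(\varphi;t)|\le C\Big(\frac1n+n^2h\Big)\sup|\operatorname{div}\varphi|\le\frac Cn\sup|\operatorname{div}\varphi| ,\tag{4.4}$$
with $C$ independent of $n$.

## 5. Passage to the limit

We work on $Q=\Omega\times(0,T)$ with $n>T$, and pass to subsequences without relabelling. A diagonal argument gives one limit $(\rho,u,d)$ for all $T$. By (4.2), $u_n\rightharpoonup u$ in $L^2(0,T;H_0^1)$. Hence also $J_nu_n\rightharpoonup u$ in $L^2(Q)$.

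**The director.** The maps $d_n(t)$ are bounded in $H^1\cap L^\infty$, and $\partial_td_n$ is bounded in $L^2(0,T;L^{3/2})$. By Arzelà–Ascoli, $d_n\to d$ in $C([0,T];L^2)$. Apply Corollary 3 to $d_n(t)$ and $d_j(t)$, and integrate in time:
$$\int_0^T\|\nabla d_n-\nabla d_j\|^2_{L^2(K)}\le C\sup_{t\le T}\|d_n(t)-d_j(t)\|^{2/3}\longrightarrow0\qquad(n,j\to\infty).$$
Thus $\nabla d_n\to\nabla d$ strongly in $L^2(K\times(0,T))$ for every compact $K\subset\Omega$.

Consequently $\Sigma(d_n)\to\Sigma(d)$ in $L^1(K\times(0,T))$, $\tau(d_n)\rightharpoonup\tau(d)$ in $L^2(Q)$, and the third equation of (1.1) holds. Identity (3.1) passes to the limit, which gives (e). The conditions $|d|=1$, $d^3\ge0$, $d(0)=d_0$ and $d(t)-d_0\in H_0^1$ follow from those for $d_n$. By (3.1), (4.2) and (4.3),
$$g_n\text{ is bounded in }L^2(0,T;L^1),\qquad g_n\to F(d)\text{ in }\mathcal D'(Q).\tag{5.1}$$

**The fluid.** Put $r_0=2\gamma/(\gamma+1)$. The assumption $\gamma>3/2$ means that $r_0>6/5$. By (4.2), $\rho_n(t)$ is bounded in $L^\gamma$ and $m_n(t)$ is bounded in $L^{r_0}$. So $m_n\otimes u_n$ is bounded in $L^2(0,T;L^{r})$ for some $r>1$.

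For $\varphi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int\rho_n\varphi$ are equicontinuous. By (4.4),
$$\Big|\int(m_n(t)-m_n(t'))\cdot\varphi\Big|\le C_\varphi\big(|t-t'|^{1/2}+1/n\big).$$
The Arzelà–Ascoli argument gives $\rho_n(t)\rightharpoonup\rho(t)$ and $m_n(t)\rightharpoonup m(t)$ for every $t$. The limits are weakly continuous and have initial values $\rho_0,m_0$. By (1.3), $m=\rho u$ and $m_n\otimes u_n\rightharpoonup\rho u\otimes u$.

The continuity equation in $\mathbb R^3$ follows. Lower semicontinuity in (4.2) gives (d) and (a). It remains to identify the limit of the pressure and to prove (1.2).

## 6. Strong convergence of the density

Let $\pi$ be the Young measure of $\rho_n$. Its mean is $\rho$. Put $\nu=\mu+\tilde\mu>0$. Fix a smooth concave $\beta$ on $[0,\infty)$ with $\beta(s)=s$ for $s\le1$ and $\beta(s)=2$ for $s\ge3$, and let $\beta_k(s)=k\beta(s/k)$.

### Step 1. One identity

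Let $b$ be admissible. Put $B_n=b(\rho_n)$ and $R_n=(b(\rho_n)-\rho_nb'(\rho_n))\operatorname{div}u_n$. Each $\rho_n$ is bounded, so (T1) gives
$$\partial_tB_n+\operatorname{div}(B_nu_n)=R_n\quad\text{in }\mathbb R^3\times(-\infty,T).\tag{6.1}$$
We drop the index $n$ for the rest of this step. The field $\Phi=\mathcal AB$ satisfies
$$\operatorname{div}\Phi=B,\qquad\partial_j\Phi^i=\mathcal R_{ij}B,\qquad\partial_t\Phi^i=\mathcal A_iR-\mathcal R_{ij}(Bu^j).$$

Let $0\le\zeta\in C_c^\infty(Q)$. The field $\zeta\Phi$ and its divergence are bounded. Its gradient lies in $L^\infty(0,T;L^r)$ for all $r<\infty$, and its time derivative lies in $L^2(0,T;L^6)$. By mollification we may take $\varphi=\zeta\Phi$ in (4.4). Using the self-adjointness of $\mathcal R_{ij}$ and the identity $\int\partial_j(\zeta u^i)\mathcal R_{ij}B=\int\operatorname{div}(\zeta u)B$, we obtain
$$
\begin{aligned}
\iint\zeta\,(p(\rho)-\nu\operatorname{div}u)B={}&\iint u^j\big[B\,\mathcal R_{ij}(\zeta m^i)-\zeta m^i\,\mathcal R_{ij}B\big]-\iint\zeta m\cdot\mathcal AR\\
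&+\mu\iint\big(Bu\cdot\nabla\zeta-u^i\partial_j\zeta\,\mathcal R_{ij}B\big)-\iint U\cdot\Phi+O_{b,\zeta}(1/n).
\end{aligned}\tag{6.2}
$$
Here
$$U=m\,\partial_t\zeta+(m\otimes u-\mu\nabla u)\nabla\zeta+(p(\rho)-\tilde\mu\operatorname{div}u)\nabla\zeta+\zeta g$$
is bounded in $L^2(0,T;L^1)$, uniformly in $n$.

### Step 2. The pressure does not concentrate

Choose $q>\max\{3,\gamma\}$ with $1/r_0+1/6+1/q\le1$, and put $\theta=\gamma/q$. Take $b=k^{\theta-1}\beta_k$. Then $0\le sb'(s)\le b(s)\le2s^\theta$. The following bounds are therefore uniform in $k$ and $n$:

- $B_n$ and $\mathcal R_{ij}B_n$ are bounded in $L^\infty(0,T;L^q)$;
- $\Phi_n$ is bounded in $L^\infty(Q)$;
- $\mathcal AR_n$ is bounded in $L^2(0,T;L^r)$ with $1/r=1/6+1/q$, by Sobolev's inequality.

By Hölder's inequality, the four integrals on the right of (6.2) are bounded uniformly in $k$ and $n$. So is $\iint\zeta B_n\operatorname{div}u_n$. Since $b\ge k^\theta$ on $[k,\infty)$,
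$$\limsup_{n\to\infty}\iint_{\{\rho_n\ge k\}}\zeta\,p(\rho_n)\le C_\zeta k^{-\theta}.$$
Hence $p(\rho_n)$ is locally uniformly integrable, and it converges weakly in $L^1_{\rm loc}(Q)$ to $\bar p\in L^\infty(0,T;L^1)$. By (4.4) and (5.1), the limit satisfies the momentum equation with $\bar p$ in place of $p(\rho)$.

### Step 3. The effective flux

Fix an admissible $b$. By (6.1) and Arzelà–Ascoli, $B_n\to\bar b$ slicewise in every $L^r$ with $1<r<\infty$. Also $R_n\rightharpoonup R$ in $L^2(Q)$ for some $R$. By (1.3),
$$\partial_t\bar b+\operatorname{div}(\bar bu)=R\quad\text{in }\mathbb R^3\times(-\infty,T).\tag{6.3}$$
So Step 1 applies to the limit equations as well. It gives (6.2) with no error term, and with $\bar p,\bar b,F(d)$ in place of $p(\rho),B,g$.

Each integral on the right of (6.2) converges to its counterpart:

- In the first, the bracket converges slicewise in some $L^r$ with $r>6/5$, by (T2). Then (1.3) applies.
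- The second and third converge by (1.3), since $m_n$, $B_n$ and $\mathcal R_{ij}B_n$ converge slicewise, and $\zeta\mathcal AR_n\rightharpoonup\zeta\mathcal AR$ in $L^2(0,T;H_0^1)$.
- In the fourth, $\Phi_n\to\mathcal A\bar b$ in $L^2(0,T;C(\bar\Omega))$ by compact Sobolev embedding. The fields $U_n$ have a fixed compact support, converge in distributions, and are bounded in $L^2(0,T;L^1)$.

Hence the left sides converge too. Write $\overline{b\operatorname{div}u}$ for the weak limit of $b(\rho_n)\operatorname{div}u_n$. We have shown that, a.e. in $Q$,
$$\nu\big(\overline{b\operatorname{div}u}-\bar b\operatorname{div}u\big)=\overline{pb}-\bar p\,\bar b=\tfrac12\iint(p(s)-p(s'))(b(s)-b(s'))\,d\pi(s)\,d\pi(s').\tag{6.4}$$
In particular, this weak limit does not depend on any further subsequence.

### Step 4. The variance of $\pi$ is integrable

Let $\sigma_k^2$ be the variance of $\beta_k$ under $\pi$. Let $c_k$ be the right side of (6.4) for $b=\beta_k$. We have
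$$|s^\gamma-s'^\gamma|\ge|s-s'|^\gamma\ge|\beta_k(s)-\beta_k(s')|^\gamma,$$
and $x^2\le1+x^{\gamma+1}$ for $x\ge0$. Hence $\sigma_k^2\le\frac12+c_k/a$. On the other hand, by (6.4) and Cauchy–Schwarz,
$$\int_Qc_k=\nu\lim_n\int_Q\big(\beta_k(\rho_n)-\bar\beta_k\big)\operatorname{div}u_n\le C\|\sigma_k\|_{L^2(Q)} .$$
So $\sigma_k$ is bounded in $L^2(Q)$. By Fatou's lemma,
$$\sigma^2:=\int(s-\rho)^2\,d\pi(s)\in L^1(Q).\tag{6.5}$$

### Step 5. The variance vanishes

Let $y=\int\sqrt s\,d\pi$ and $Y=y^2$. Then
$$0\le\rho-Y=\tfrac12\iint(\sqrt s-\sqrt{s'})^2\,d\pi\,d\pi\le\tfrac12\iint|s-s'|\,d\pi\,d\pi\le\sigma .\tag{6.6}$$
We show that $Y=\rho$.

Each $\rho_n$ lies between two positive constants in $\Omega$, so (6.1) also holds for $b(s)=\sqrt s$. Passing to the limit as in (6.3), now slicewise in $L^{2\gamma}$, gives
$$\partial_ty+\operatorname{div}(yu)=\tfrac12\overline{\sqrt\rho\operatorname{div}u}\ \ge\ \tfrac12y\operatorname{div}u .\tag{6.7}$$
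For the inequality, note that (6.4) is nonnegative when $b$ is nondecreasing. Apply this to the admissible functions $b_j(s)=\beta_j\big(\sqrt{s+1/j}-\sqrt{1/j}\big)$ and let $j\to\infty$. This is allowed because $b_j(\rho_n)\to\sqrt{\rho_n}$ in $L^2(Q)$, uniformly in $n$.

Put $S_k(s)=\beta_k(s)-s\beta_k'(s)$. Since $y\in L^2(Q)$, we may apply (T1) to (6.7) with the nondecreasing function $s\mapsto\beta_k(s^2)$. Together with (6.3) for $b=\beta_k$, this gives
$$\partial_t\beta_k(Y)+\operatorname{div}(\beta_k(Y)u)\ge S_k(Y)\operatorname{div}u,\qquad\partial_t\bar\beta_k+\operatorname{div}(\bar\beta_ku)=\overline{S_k\operatorname{div}u}.$$
For $t<0$, both $\beta_k(Y)$ and $\bar\beta_k$ equal $\beta_k(\rho_0)$, because $\rho_{0,n}\to\rho_0$ strongly. Subtract and integrate. For a.e. $t\in(0,T)$,
$$
\begin{aligned}
\int_\Omega\big(\bar\beta_k-\beta_k(Y)\big)(t)&\le\lim_n\int_0^t\!\!\int_\Omega\big(S_k(\rho_n)-S_k(Y)\big)\operatorname{div}u_n\\
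&\le C\Big(\int_Q\int|S_k(s)-S_k(Y)|^2\,d\pi(s)\Big)^{1/2}.
\end{aligned}
$$
The functions $S_k$ vanish on $[0,k]$ and are Lipschitz uniformly in $k$. So the last integrand tends to $0$ pointwise and is at most $C|s-Y|^2$. By (6.5) and (6.6),
$$\int|s-Y|^2\,d\pi=\sigma^2+(\rho-Y)^2\le2\sigma^2\in L^1(Q).$$
Letting $k\to\infty$, dominated convergence gives $\int_\Omega(\rho-Y)(t)\le0$. By (6.6), $\pi$ is a.e. a Dirac mass.

### End of the proof of Theorem 1

We now have $\bar p=p(\rho)$, so the momentum equation holds. This completes (b).

Also $\rho_n\to\rho$ in measure, so (6.1) passes to the limit and gives (1.2) for admissible $b$. Adding a constant to $b$ does not change (1.2).

Finally, let $b$ be as in (c). Choose an interval $I_j\subset[1/j,2/j]$ so short that $\int_{I_j}|b'|\le1/j$. Let $\vartheta_j$ be continuous, equal to $0$ to the left of $I_j$ and to $1$ to its right, with values in $[0,1]$. Define $b_j$ by $b_j'=\vartheta_jb'$ and $b_j=b$ to the right of $I_j$. Then (1.2) holds for $b_j$. Moreover $b_j\to b$ uniformly, $|b_j'|\le|b'|$, and $b_j'\to b'$ on $(0,\infty)$. Dominated convergence gives (1.2) for $b$, which proves (c). ∎

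**Remark.** The solution has some additional regularity. By Fatou's lemma, $\liminf_n\|\tau(d_n(t))\|<\infty$ for a.e. $t$. By Proposition 2, $d(t)\in H^2_{\rm loc}(\Omega)$ for a.e. $t$, and so the estimate of Proposition 2 holds for $d(t)$ itself.
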